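\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amssymb}
\title[Flows and homomorphic sections for the end charge]{Flows and homomorphic sections for the end charge homomorphism of a varying measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\e}{\varepsilon}

\begin{document}

\begin{abstract}
Let $M$ be a noncompact connected $n$-manifold. T.~Yagasaki constructed a section of the end charge homomorphism of $M$ which is continuous in both the charge and the measure. We study how much of the group structure such a section can respect. We show that it can always be chosen to send every line of charges to a flow, and that it can be chosen to be a homomorphism for every measure if and only if $M$ has at most two ends. More generally, let the set of ends of infinite measure range over a family $\cF$ which is finite or has a largest member. For $n \geq 3$, a jointly continuous homomorphic section exists if and only if each member of $\cF$ carries a tree which the other members meet in subtrees. When $\cF$ has a largest member, this also holds for surfaces whose boundary components are compact.
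\end{abstract}

\maketitle

\section{Introduction}

This article concerns the realization of mass flow toward ends by group actions. Let $M$ be a noncompact connected separable metrizable $n$-manifold, possibly with boundary, and let $E_M$ be its space of ends. Fix a good Radon measure $\omega$ with $\omega(\partial M) = 0$. Let $\cM = \cM_g^\partial(M, \omega\text{-reg})$ be the space of Radon measures having the same null sets as $\omega$, with the weak topology. The \emph{type} of $\mu \in \cM$ is the closed set $Z(\mu) \subset E_M$ of those ends all of whose neighborhoods have infinite measure.

On the group $\cH_{E_M}(M;\mu)$ of $\mu$-preserving homeomorphisms fixing the ends, S.~Alpern and V.\,S.~Prasad \cite{AP} defined the end charge homomorphism
\[ c^\mu : \cH_{E_M}(M;\mu) \longrightarrow \cS(M,\mu), \qquad c^\mu_h(E_A) = \mu(A - h(A)) - \mu(h(A) - A). \]
Its target is the space of finitely additive signed measures of total mass zero on the clopen subsets of $Z(\mu)$.

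\begin{defi}
Let $\mu : P \to \cM$ be continuous. A \emph{section along $\mu$} is a continuous map
\[ s : \{ (p,a) \mid p \in P,\ a \in \cS(M,\mu_p) \} \longrightarrow \cH_{E_M}(M) \]
such that $s_p(a)$ preserves $\mu_p$ and has end charge $a$. It is \emph{homomorphic} if every $s_p$ is a homomorphism. A \emph{section over} a subspace of $\cM$ is a section along its inclusion.
\end{defi}

Building on the work of A.~Fathi \cite{Fa} and R.~Berlanga \cite{Be}, T.~Yagasaki \cite[Theorems 1.1, 1.2]{Y1} obtained a section over $\cM$ with $s_\mu(0) = id$ and $s_\mu(a) \in \cH_\partial(M;\mu)_1$. A smooth analogue appears in \cite{Y2}, and the end charge is applied to extension problems in \cite{Y3}. The sections in these papers are not homomorphic. Our first result strengthens Yagasaki's theorems without adding any hypothesis.

\begin{theorem}\label{t-flow}
There is a section $s$ over $\cM$, with values in $\cH_\partial(M)$, such that
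\[ s_\mu((t+t')a) = s_\mu(ta)\, s_\mu(t'a) \qquad (\mu \in \cM,\ a \in \cS(M,\mu),\ t,t' \in \R). \]
\end{theorem}

It is natural to ask that these flows also fit together into an action of $\cS(M,\mu)$. The answer depends on which types are allowed. For a nonempty family $\cF$ of closed subsets of $E_M$, put $\cM_\cF = \{ \mu \in \cM \mid Z(\mu) \in \cF \}$.

\begin{defi}
Let $Z$ be a compact totally disconnected metric space. An \emph{edge} is a pair $e = (e^-,e^+)$ of distinct points of $Z$. It \emph{crosses} a set which contains exactly one of the two points.

(1) A \emph{graph} on $Z$ is a countable family of edges such that each clopen set is crossed by only finitely many of them. Equivalently, the lengths of the edges tend to $0$.

(2) A graph $T$ is a \emph{tree} if every clopen set other than $\emptyset$ and $Z$ is crossed by some edge, and each $e \in T$ is the only edge crossing some clopen set $U_e \ni e^+$. The sets $U_e$ and $Z - U_e$ are the \emph{sides} of $e$. A closed set is a \emph{subtree} if it contains every edge both of whose sides it meets.

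(3) The family $\cF$ is \emph{arboreal} if every $Z \in \cF$ carries a tree in which all the sets $F \cap Z$ $(F \in \cF)$ are subtrees.
\end{defi}

\begin{theorem}\label{t-hom}
$(1)$ If there is a homomorphic section over $\cM_\cF$, then $\cF$ is arboreal.

$(2)$ Conversely, let $\cF$ be arboreal. There is a homomorphic section over $\cM_\cF$, with values in $\cH_\partial(M)$, in each of the following cases:
\begin{itemize}
\item[(i)] $n \neq 2$, and $\cF$ is finite or has a largest member;
\item[(ii)] $n = 2$, the components of $\partial M$ are compact, and $\cF$ has a largest member;
\item[(iii)] $\cF$ is totally ordered by inclusion. $($Such a family is always arboreal.$)$
\end{itemize}

$(3)$ If $\cF$ has a largest member and is not arboreal, then there is a path $[0,1] \to \cM_\cF$ along which no homomorphic section exists.
\end{theorem}

The two extreme choices of $\cF$ give the following consequences.

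\begin{corollary}\label{c-split}
There is a homomorphic section over the space of all measures of any one type. In particular, $\cH_{E_M}(M;\omega) \cong {\rm Ker}\, c^\omega \rtimes \cS(M,\omega)$ as topological groups.
\end{corollary}

\begin{corollary}\label{c-two}
There is a homomorphic section over $\cM$ if and only if $M$ has at most two ends. If $M$ has three or more ends, there is none even along a suitable path of measures.
\end{corollary}

Examples \ref{x-cantor} and \ref{x-square} show that the restriction on $\cF$ in (i) and the restriction on $\partial M$ in (ii) cannot be dropped. We do not give an exact criterion outside the cases (i)--(iii).

Several of the ideas used below come from earlier work. Realizing a flux by a flow in a tube is classical (cf.\ \cite{Fa}). The reduction to a cube and the transfer of mass by engulfing are taken from \cite{Be, Y1, Y2}. We let the engulfing continue indefinitely in regions of finite measure, so that it converges to an open embedding; this gives continuity where the type jumps. Families of subtrees of a finite tree are the hypertrees of Duchet, Flament and Slater (see \cite{Bg}), and our infinite trees are a metrizable form of the tree-like spaces in \cite{GK}. The obstruction uses two standard devices: linearization by an invariant mean (cf.\ \cite[Chapter 7]{BL}) and the Cauchy--Binet formula, as in the matrix-tree theorem.

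Section 2 collects facts on measures and end charges, and Section 3 treats trees. Section 4 constructs complete measure-preserving vector fields. Theorem \ref{t-flow} is proved in Section 5, the existence part of Theorem \ref{t-hom} in Section 6, and the remaining assertions in Section 7.

\section{Radon measures and end charges}

\subsection{Notation}
Homeomorphism groups carry the compact-open topology. The subscripts $\partial$ and $E_M$ indicate that the boundary or the ends are fixed pointwise, and the subscript $1$ denotes the identity path-component. A measure is \emph{good} if it has no atoms and has full support. Let $\overline M = M \cup E_M$ be the end compactification and $\cB_c(M)$ the algebra of Borel sets with compact frontier. Each $A \in \cB_c(M)$ has a clopen set of ends $E_A$, and $\mu(A) < \infty$ iff $E_A \cap Z(\mu) = \emptyset$. If $h$ fixes the ends, then $A \Delta h(A)$ is relatively compact. Every clopen subset of $E_M$ is $E_A$ for some $A$ with $\omega$-null frontier: take a suitable sublevel set of a continuous function on $\overline M$.

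For a compact totally disconnected metric space $F$, let $\cS_F$ be the space of finitely additive real functions $a$ on the clopen subsets of $F$ with $a(F) = 0$. With pointwise convergence it is a separable Fr\'echet space. Its continuous linear functionals are the integrals of locally constant functions. For closed $F \subset E_M$ we identify $\cS_F$ with the subspace of $\cS_{E_M}$ of charges vanishing on all clopen sets which miss $F$. Then $\cS(M,\mu) = \cS_{Z(\mu)}$. Also $\cS_F \cap \cS_{F'} = \cS_{F \cap F'}$, since a clopen set missing $F \cap F'$ splits into one missing $F$ and one missing $F'$.

\begin{lemma}[{\cite[proof of Lemma 3.2]{Y1}}]\label{l-cont}
Let $A \in \cB_c(M)$ have $\omega$-null frontier. Then $\mu(h(A) - A)$, and hence $\mu(A \Delta h(A))$, is continuous in $(\mu,h)$, where $\mu \in \cM$ and $h \in \cH_{E_M}(M)$ preserves the class of $\omega$-null sets.
\end{lemma}

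\begin{lemma}\label{l-type}
Let $Z \subset E_M$ be closed. The measures of type $Z$ are dense in $\cM$. One of them, $\nu_Z$, dominates a measure $\nu_F \in \cM$ of type $F$ for every closed $F \subset Z$.
\end{lemma}

\begin{proof}
Take a finite measure $\lambda \in \cM$. Choose closed balls $D_i \subset M$ whose diameters in $\overline M$ tend to $0$ and which accumulate exactly at $Z$. Put $\nu_Z = \lambda + \sum_i \omega|_{D_i}/\omega(D_i)$. A subfamily accumulating exactly at $F$ gives $\nu_F$. Density follows because a change on a compact set does not affect the type.
\end{proof}

\subsection{Smooth models}
For a smooth manifold $N$, possibly with corners, let $\cM(N)$ be the space of Radon measures whose null sets are the Lebesgue null sets. We use three known results.

\begin{theorem}[\cite{Fa}; see {\cite[Theorem 2.1]{Y1}}]\label{t-fathi}
Let $Q$ be a compact connected manifold. Let $\mu_p, \nu_p$ $(p \in P)$ be continuous families of good Radon measures on $Q$ which vanish on $\partial Q$, all have the same null sets, and satisfy $\mu_p(Q) = \nu_p(Q)$. Then $(g_p)_*\mu_p = \nu_p$ for some continuous $g : P \to \cH_\partial(Q)$.
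\end{theorem}

\begin{theorem}[\cite{BE}]\label{t-BE}
Any two good probability measures on $M$ which vanish on $\partial M$ differ by a homeomorphism of $M$.
\end{theorem}

In particular, a surface $M$ has a smooth structure for which $\cM = \cM(M)$.

\begin{theorem}[{\cite[Proposition 4.2]{Be}, \cite[Section 3.3, Lemma 5.1]{Y1}}]\label{t-cube}
Let $n \geq 2$. There are a compact totally disconnected set $E \subset (0,1)$ and a proper map $\pi$ onto $M$ from
\[ M_0 = \big([0,1] \times [0,1] \times [-1,1]^{n-2}\big) - \big(E \times \{0\} \times \{0\}\big) \]
which induces homeomorphisms $E \cong E_M$ and $\cM(M_0) \cong \cM$, preserving types, and a continuous homomorphism $\pi_* : \cH_\partial(M_0) \to \cH_\partial(M)$. If $h$ fixes the ends and preserves $\mu$, then $\pi_*h$ fixes the ends, preserves $\pi_*\mu$ and has the same end charge as $h$.
\end{theorem}

\section{Trees on the space of ends}

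In this section $Z$ is a compact totally disconnected metric space and $\cF$ is any family of closed subsets of $Z$. Partitions are finite and clopen. Fix successively finer partitions $\cP_0 = \{Z\}, \cP_1, \dots$ with mesh tending to $0$.

We shall twice use the following fact. If a neighborhood $O_x$ is given for each point $x$ of such a space, then there is a \emph{tagged partition}, that is, a partition into sets $W$ with points $x_W \in W \subset O_{x_W}$. To see this, shrink the $O_x$ to clopen sets and take a finite subcover. Give each of the finitely many chosen points a small clopen neighborhood of its own, and distribute the remainder.

\subsection{Coordinates given by a tree}
For an edge $e$ write $\partial e = \delta_{e^+} - \delta_{e^-}$ and $df(e) = f(e^+) - f(e^-)$. A graph $G$ gives a continuous linear map $\partial : \R^G \to \cS_Z$, $\partial z = \sum z_e\, \partial e$. Let $G[F]$ be the family of edges contained in $F$.

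\begin{lemma}\label{l-coord}
For a tree $T$, the map $\partial : \R^T \to \cS_Z$ has the inverse $a \mapsto (a(U_e))_e$. If $F$ is a subtree, then $\cS_F = \partial \R^{T[F]}$ and $T[F]$ is a tree on $F$. Subtrees of $T$ meet $F$ in subtrees of $T[F]$.
\end{lemma}

\begin{proof}
Clearly $(\partial z)(U_e) = z_e$. For clopen $V$, the locally constant function $1_V - \sum_e (\partial e)(V) 1_{U_e}$ has equal values at the two points of each edge, so it is constant. Integrating it against $a$ gives $a = \sum a(U_e)\, \partial e$. If $a \in \cS_F$ and $e \not\subset F$, then $F$ lies on one side of $e$, so $a(U_e) = 0$. Taking $a = \delta_x - \delta_y$ with $x,y \in F$ shows that $T[F]$ crosses every nontrivial clopen subset of $F$. The sides in $T[F]$ are the traces of those in $T$.
\end{proof}

\subsection{From linear data to a tree}
A \emph{transfer system} for $(Z,\cF)$ assigns to disjoint clopen sets $U,V \subset Z$ a continuous linear functional $j(U,V)$ on $\cS_Z$ such that:
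\begin{itemize}
\item[(J1)] $j$ is antisymmetric and finitely additive in each variable, and $j(Z-U,U)(a) = a(U)$;
\item[(J2)] $j(U,V)$ vanishes on $\cS_F$ if $F \in \cF$ and $F \cap U = \emptyset$;
\item[(J3)] for each $U$, the functionals $j(U',V')$ with $U' \subset U$, $V' \subset Z - U$ span a finite-dimensional space.
\end{itemize}

\begin{proposition}\label{p-tree}
If $(Z,\cF)$ has a transfer system, then $Z$ carries a tree in which every member of $\cF$ is a subtree.
\end{proposition}

This follows from the next two lemmas. A \emph{routing} for $(Z,\cF)$ is a graph $G$ with locally constant functions $f_e : Z \to \R$ $(e \in G)$ such that:
\begin{itemize}
\item[(R1)] $f - \sum_e df(e) f_e$ is constant for every locally constant $f$;
\item[(R2)] if $f_e$ is nonconstant on $F \in \cF$, then $e \subset F$.
\end{itemize}
In the constructions below, pairs of equal points are discarded.

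\begin{lemma}
A transfer system yields a routing.
\end{lemma}

\begin{proof}
Regard $j$ as a finitely additive measure on the compact open subsets of the complement of the diagonal in $Z \times Z$. For any two distinct members $U,V$ of $\cP_{k+1}$ inside one member of $\cP_k$, select one of $U \times V$ and $V \times U$. The selected rectangles $R$ and their reflections partition this complement. By (J1), for locally constant $f$ and $g(x,y) = f(y) - f(x)$,
\begin{equation}\label{e-div}
\int f\, da = \sum_R \int_R g\, dj(a).
\end{equation}

Fix $R$. For clopen $O \subset R$ let $\Lambda(O)$ be the span of all $j(O')$ with $O' \subset O$. It has finite dimension by (J3). Call $\xi \in O$ a \emph{center} of $O$ if $\Lambda(O') = \Lambda(O)$ for every clopen $O'$ with $\xi \in O' \subset O$. Every point is a center of all its sufficiently small clopen neighborhoods. Using tagged partitions, we obtain successively finer partitions $\mathcal O_1, \mathcal O_2, \dots$ of $R$, with mesh tending to $0$, whose members $O$ have centers $\xi_O = (x_O,y_O)$. For $O \in \mathcal O_l$ let $\hat O$ be the member of $\mathcal O_{l-1}$ containing it. Telescoping gives
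\[ \int_R g\, dj = \sum_{O \in \mathcal O_1} g(\xi_O) j(O) + \sum_{l \geq 2} \sum_{O \in \mathcal O_l} \big(g(\xi_O) - g(\xi_{\hat O})\big) j(O). \]
For $O \in \mathcal O_1$ take the edge $(x_O,y_O)$. For the other $O$ take the edges $(y_{\hat O},y_O)$ and $(x_O,x_{\hat O})$. Attach to each edge a function representing $j(O)$.

For fixed $R = U \times V$ the lengths of these edges tend to $0$. They all lie in $U \cup V$, whose diameter tends to $0$ as $R$ varies. So we have a graph, and \eqref{e-div} gives (R1). If $j(O)$ is nonzero on $\cS_F$, then (J2) shows that every neighborhood of $\xi_O$, and of $\xi_{\hat O}$ when it is defined, meets $F \times F$. This gives (R2).
\end{proof}

\begin{lemma}
If $(Z,\cF)$ has a routing, then $Z$ carries a tree in which every member of $\cF$ is a subtree.
\end{lemma}

\begin{proof}
\emph{Step 1.} Given a partition $\cP$, we find a finer partition $\mathcal Q$ and finitely many edges, called bridges, such that:
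\begin{itemize}
\item[$(*)$] the bridges form a finite tree with vertex set $\mathcal Q$, and every $F \in \cF$ which meets both sides of a bridge contains that bridge.
\end{itemize}

Let $G_1$ be the finite family of edges which cross a member of $\cP$. Put $I(F) = G_1[F]$ and $\cF_0 = \{F \in \cF \mid I(F) = \emptyset\}$. By (R1) and (R2), each member of $\cF_0$ lies in one member of $\cP$. For each nonempty value $I$, let $B_I$ be the closure of the union of the sets $F$ with $I(F) = I$. These sets have a common point, so (R2) gives:
\begin{equation}\label{e-BI}
\text{if $f_e$ is nonconstant on $B_I$, then $e \subset B_I$, and $e \in I$ in case $e \in G_1$.}
\end{equation}

Identify two points of $Z$ if they are not separated by any locally constant function which is constant on each member of $\cF_0$. The quotient $Z'$ is compact, metrizable and totally disconnected. The partition $\cP$ descends to $Z'$, and so does $f_e$ whenever the two points of $e$ remain distinct in $Z'$. Let $B_I'$ be the image of $B_I$. Since there are finitely many $I$, there is a tagged partition of $Z'$ refining $\cP$ in which every member meeting $B'_I$ has its tag in $B_I'$. Let $Y$ be the set of tags and $q : Z \to Y$ the resulting map. Then $q(B_I) = Y \cap B_I'$; call this set $Y_I$.

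Apply (R1) to $f \circ q$ for $f \in \R^Y$. It factors the identity of $\R^Y/\R$ as
\[ f \longmapsto (d(f \circ q)(e))_e, \qquad (z_e)_e \longmapsto \sum z_e f_e|_Y, \]
where $e$ runs over the finitely many edges with $q(e^-) \neq q(e^+)$. By the Cauchy--Binet formula there is a set $\tau$ of $|Y|-1$ edges for which the minors of both maps are nonzero. Thus the pairs $q(e)$, $e \in \tau$, form a spanning tree of $Y$, and the functions $f_e|_Y$, $e \in \tau$, form a basis of $\R^Y/\R$. At least $|Y_I| - 1$ of these functions are nonconstant on $Y_I$. By \eqref{e-BI} the corresponding pairs lie in $Y_I$, and hence form a spanning tree of $Y_I$; those coming from $G_1$ come from $I$.

Let the bridges be the edges of $\tau \cap G_1$. Let $\mathcal Q$ consist of the $q$-preimages of the components obtained by deleting the bridges from the tree on $Y$. It refines $\cP$. If $F$ meets both sides of a bridge $e$, then $F \notin \cF_0$ and the spanning tree of $Y_{I(F)}$ uses $e$. Hence $e \in I(F)$, which proves $(*)$.

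\emph{Step 2.} For $W \in \mathcal Q$, let $\rho : Z \to W$ be the retraction which sends each branch at $W$ to the point in $W$ of the bridge leading to that branch. By $(*)$, each $F \in \cF$ either lies in a single branch or satisfies $\rho(F) \subset F \cap W$. Hence the edges $\rho(e)$ with the functions $f_e|_W$ form a routing for $(W, \{F \cap W\})$; for (R1), apply the original identity to $f \circ \rho$.

We may therefore repeat Step 1 inside each $W$. The sides in $Z$ of a new bridge are the $\rho$-preimages of its sides in $W$, so the old and new bridges together still satisfy $(*)$. Continue so that the mesh tends to $0$, and let $T$ consist of all the bridges. Every clopen set is a union of members at some stage, and later bridges do not cross it. So $T$ is a tree, and $(*)$ shows that the members of $\cF$ are subtrees.
\end{proof}

\section{Complete flows with prescribed end charge}

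Let $N$ be a noncompact connected smooth $n$-manifold, possibly with corners, with $n \geq 2$. Smooth objects carry the compact-open $C^\infty$ topology.

\subsection{Cells and gates}
A \emph{cell system} is an exhaustion $\emptyset = K_0 \subset K_1 \subset \cdots$ by compact $n$-submanifolds with piecewise smooth bicollared frontiers, with $K_k \subset \Int_N K_{k+1}$, such that each component $C_v$ of ${\rm cl}(N - K_k)$ is noncompact and each \emph{cell} $Q_v = C_v \cap K_{k+1}$ is a connected manifold. We call $v$ a \emph{node} of level $|v| = k$ and put $E_v = E_{C_v}$. We write $v \leq u$ if $C_u \subset C_v$; if also $|u| = |v|+1$, then $u$ is a \emph{child} of $v$. A node $v$, or its cell, is \emph{$\mu$-heavy} if $\mu(C_v) = \infty$.

A \emph{gate} in $Q_v$ is a smooth embedding $\beta : [0,1] \times D \to \Int Q_v$, where $D \subset \R^{n-1}$ is a closed box. Suppose that finitely many disjoint gates are given in each cell, together with numbers $L_v > 0$.

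\begin{proposition}\label{p-gate}
One can assign continuously to $\mu \in \cM(N)$ a homeomorphism $g_\mu \in \cH_\partial(N)$ preserving each cell, a smooth positive density $\nu_\mu = (g_\mu)_*\mu$, and a smooth open embedding $\Phi_\mu : N \to N$, such that:
\begin{itemize}
\item[(1)] on each compact set, $\Phi_\mu$ agrees with a diffeomorphism having compact support in $\Int N$;
\item[(2)] if $v$ is $\mu$-heavy, then $Q_v \subset \Phi_\mu(N)$, and for each gate $\beta$ in $Q_v$ the density $\beta^*(\Phi_\mu)_*\nu_\mu = \varrho(t,y)\,dt\,dy$ satisfies $\int_0^1 \varrho(t,y)\,dt \geq L_v$ for all $y \in D$.
\end{itemize}
\end{proposition}

\begin{proof}
Extend the gates to slightly larger boxes $[0,1] \times D'$, keeping them disjoint. For $\Delta \subset [0,1]$ let $\Gamma_v(\Delta)$ be the union of the sets $\beta(\Delta \times D')$ over the gates in $Q_v$. In an index pair $(v,u)$ below, $v$ ranges over the nodes whose cell has a gate.

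\emph{Step 1: isotopies independent of $\mu$.} For $v < u$ choose smooth closed balls $B_{v,u} \subset \Int Q_u$, disjoint from one another and from the gates. Choose nondegenerate closed intervals $\Delta_u^0, \Delta_u \subset [0,1]$ such that $\Delta^0_u$ and the $\Delta_{u'}$, for the children $u'$ of $u$, are disjoint subsets of $\Delta_u$.

Fix $v$. By induction on $u \geq v$ we construct embeddings $\xi_{v,u}$ of $\Gamma_v(\Delta_u)$, with $\xi_{v,v}$ the inclusion, and smooth isotopies $\psi^t_{v,u}$ $(0 \leq t \leq 1)$ of $N$ starting at the identity, such that:
\begin{itemize}
\item[(a)] the isotopy $\psi_{v,u}$ has compact support in $\Int C_u$, and $\psi_{v,u}^t(C_w) \subset C_w$ for every node $w$;
\item[(b)] $\psi^t_{v,u}$ fixes pointwise $\xi_{v,u}(\Gamma_v(\Delta_u^0))$ and all $B_{v',w}$ with $v' \neq v$;
\item[(c)] for each child $u'$ of $u$, the map $\xi_{v,u'} = \psi^1_{v,u}\xi_{v,u}|_{\Gamma_v(\Delta_{u'})}$ has its image in $B_{v,u'}$.
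\end{itemize}
There are finitely many boxes to be moved, and we move them one at a time. The other boxes and the balls to be fixed do not separate the interior of any cell, because $n \geq 2$. Shrink the box, and slide it in $\Int Q_u$ close to a smooth interior point of $Q_u \cap Q_{u'}$. Push it across by a flow supported near that point which crosses $Q_u \cap Q_{u'}$ only toward $Q_{u'}$. Then slide it in $\Int Q_{u'}$ into $B_{v,u'}$. Each of these operations respects (a) and (b).

\emph{Step 2: $\nu_\mu$ and $g_\mu$.} Choose a smooth function $\alpha_u \geq 0$ of integral $1$ supported in $\Int \Delta_u^0$. For each gate $\beta$ in $Q_v$ choose a smooth function $\gamma_\beta \geq 0$ supported in $\Int D'$ with $\gamma_\beta \geq L_v$ on $D$. For $v < u$ put
\[ b_{v,u} = \sum_\beta (\xi_{v,u}\beta)_*\big(\alpha_u(t)\gamma_\beta(y)\,dt\,dy\big). \]
Its total mass $c_v$ does not depend on $u$. Put $\Theta_v = 2^{|v|+2}c_v$ and
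\[ \nu_\mu = \nu_\mu^0 + \sum_{v<u} \frac{\mu(Q_u)}{\Theta_v}\, b_{v,u}. \]
The sum gives $Q_u$ less than half of $\mu(Q_u)$, and $\nu^0_\mu$ is a smooth positive density which supplies the missing mass $m_u > 0$.

To choose $\nu^0_\mu$ continuously, fix smooth probability densities $\rho_u$, positive on $Q_u$ and supported in the cells meeting $Q_u$. Let $n_w$ be the number of cells meeting $Q_w$, and let $\e_u = \min\{ m_w/n_w \mid Q_w \cap Q_u \neq \emptyset \}$. Then $\sum \e_u\rho_u$ gives $Q_w$ mass at most $m_w$. Make up the difference by a multiple of a fixed bump density in $\Int Q_w$. The numbers $\mu(Q_u)$ are continuous in $\mu$, so $\nu_\mu$ is continuous. Theorem \ref{t-fathi}, applied in each cell, gives $g_\mu$.

\emph{Step 3: $\Phi_\mu$.} For $l \geq |v|$ put
\[ m(v,l) = \sum_{u > v,\ |u| \leq l} \mu(Q_u), \qquad \sigma(v,l) = \min\big\{1, \max\{0,\, 2 - m(v,l)/\Theta_v\}\big\}. \]
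Let $\Psi^k_v$ be the composition of the maps $\psi_{v,u}^{\sigma(v,|u|)}$ with $u \geq v$ and $|u| \leq k$, applied in order of \emph{increasing} $|u|$. Let $\Psi^k$ be the composition of the maps $\Psi_v^k$ with $|v| \leq k$, applied in order of \emph{decreasing} $|v|$. In both cases, factors of equal level have disjoint supports.

By (a), the inverse of every $\psi^t_{v,u}$ maps $K_l$ into itself, and it is the identity on $K_l$ if $|u| \geq l$. So $(\Psi^k)^{-1}|_{K_l}$ does not depend on $k \geq l$. The limit $\Phi_\mu = \lim_k (\Psi^k)^{-1}$ is therefore an open embedding which satisfies (1) and is continuous in $\mu$.

\emph{Step 4: proof of (2).} Let $v$ be heavy. On $Q_v$, the map $\Psi^k$ is $\Psi_v^k$ followed by the maps $\Psi^k_{v'}$ with $v' < v$. Every $v' \leq v$ is heavy, so $\sigma(v',l) = 0$ for large $l$. Thus $\Psi^k|_{Q_v}$ is a fixed embedding $\Psi$ for large $k$, and $\Phi_\mu\Psi = id$ on $Q_v$.

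Let $l$ be the first level with $m(v,l) > \Theta_v$. Then $\sigma(v,l') = 1$ for $l' < l$. By (a)--(c), $\Psi = \xi_{v,u}$ on $\Gamma_v(\Delta_u^0)$ for all $u > v$ with $|u| \leq l$. These intervals $\Delta_u^0$ are disjoint, and $(\Phi_\mu)_*\nu_\mu = \Psi^*\nu_\mu$ on the gates. Hence
\[ \int_0^1 \varrho(t,y)\,dt \geq \frac{m(v,l)}{\Theta_v}\gamma_\beta(y) \geq L_v \qquad (y \in D). \qedhere \]
\end{proof}

\subsection{Flux forms}
A \emph{flux form} is a smooth closed $(n-1)$-form $\eta$, twisted by the orientation bundle, which vanishes near $\partial N$. Its charge is $c(\eta)(U) = \int_N df \wedge \eta$, where $f$ is smooth, equal to $1$ near the clopen set $U \subset E_N$ and to $0$ near the other ends. By Stokes' theorem this does not depend on $f$.

For a smooth positive density $\nu$, the equation $i_X\nu = \eta$ defines a $\nu$-divergence-free field $X$. Its unparametrized orbits do not depend on $\nu$, and we call them the orbits of $\eta$. If $X$ is complete, its flow $h_t$ has end charge $t\,c(\eta)$. Indeed, $c^\nu_{h_t}(U) = \int (f \circ h_t - f)\,d\nu$ has derivative $\int Xf\, d\nu = c(\eta)(U)$.

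Define $X(\mu,\eta)$ by $i_X\nu_\mu = \Phi_\mu^*\eta$. When this field is complete, put
\begin{equation}\label{e-h}
h(\mu,\eta) = g_\mu^{-1} \circ \exp X(\mu,\eta) \circ g_\mu \in \cH_\partial(N;\mu)_1 .
\end{equation}
Proposition \ref{p-gate}\,(1) gives $c(\Phi_\mu^*\eta) = c(\eta)$, and $g_\mu$ preserves each $C_v$. So $h(\mu,\eta)$ has end charge $c(\eta)$. The field $X(\mu,\eta)$ is linear in $\eta$ and continuous in $(\mu,\eta)$. By continuous dependence for ordinary differential equations, $h$ is continuous on the set where it is defined.

\begin{lemma}\label{l-complete}
Suppose $\eta$ is supported in the union of the $\mu$-heavy cells and has the form $f(y)\,dy$ in each gate. Suppose that for each half-orbit tending to infinity there is $R > 0$ such that the half-orbit runs through infinitely many gates along segments $[0,1] \times \{y\}$ with $|f(y)| \leq RL_v$, where $Q_v$ is the cell of the gate. Then $X(\mu,\eta)$ is complete.
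\end{lemma}

\begin{proof}
The embedding $\Phi_\mu$ carries $X(\mu,\eta)$ to the field on $\Phi_\mu(N)$ defined by $\eta$ and $(\Phi_\mu)_*\nu_\mu$. The support of $\eta$ is closed in $N$ and lies in $\Phi_\mu(N)$. So a half-orbit with finite lifetime must tend to infinity in $N$. But each of the given segments takes time $|f(y)|^{-1}\int_0^1 \varrho(t,y)\,dt \geq 1/R$.
\end{proof}

\section{Proof of Theorem \ref{t-flow}}

\subsection{The cube case}
Let $N = M_0$ and $n \geq 2$, with coordinates $(x,r,z)$. Choose closed intervals $J_v$ as follows. At level $0$ there is just $[0,1]$. At level $k \geq 1$ there are finitely many disjoint intervals, contained in the interiors of those of level $k-1$. Each meets $E$, their interiors cover $E$, and their lengths tend to $0$ with $k$. With $r_k = 2^{-k}$, the sets
\[ C_v = M_0 \cap \big(J_v \times [0,r_k] \times [-r_k,r_k]^{n-2}\big) \qquad (|v| = k) \]
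define a cell system.

For $a \in \cS_E$ and $x \notin E$ let $\alpha(x) = a(E \cap [0,x])$. Let $R_k$ be the maximum of $|\alpha|$ over the endpoints of the intervals of level at most $k$. Thus $0 = R_0 \leq R_1 \leq \cdots$. For $J_v = [x_0,x_1]$ of level $k \geq 1$, let $\epsilon$ be the sign of $\alpha(x_1) - \alpha(x_0)$ and put
\[ b_j = {\rm median}\,\big\{ \alpha(x_0),\ \alpha(x_1),\ \epsilon\, {\rm sgn}(j) R_{|j|} \big\} \qquad (-k \leq j \leq k). \]
This sequence runs monotonically from $\alpha(x_0)$ to $\alpha(x_1)$. Each $b_j$ is continuous in $a$, even where $\epsilon = 0$, and $b_j(ta) = t\,b_j(a)$ for every real $t$.

Fix smooth nondecreasing functions $\vartheta_{v,j} : J_v \to [0,1]$ $(-k \leq j < k)$ which rise from $0$ to $1$ on successive disjoint subintervals of a closed interval $J_v' \subset \Int J_v$. Put $H_0 = 0$. For $k \geq 1$ define a smooth function $H_k$ on $[0,1]$ by
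\[ H_k = \alpha(x_0) + \sum_j (b_{j+1} - b_j)\vartheta_{v,j} \ \text{ on } J_v \ \ (|v| = k), \qquad H_k = \alpha \ \text{ elsewhere}. \]
Take a smooth partition of unity $\{\chi_k\}$ on $(0,1]$, with $\chi_0$ supported in $(r_1,1]$ and $\chi_k$ in $(r_{k+1},r_{k-1})$ for $k \geq 1$. Take a smooth function $\zeta \geq 0$ of integral $1$ supported in $(-\frac12,\frac12)^{n-2}$; for $n = 2$ read $\zeta\,d\theta = 1$. With $\theta = z/r$ put
\[ H(x,r) = \sum_k \chi_k(r)H_k(x), \qquad \eta_a = dH \wedge \zeta(\theta)\,d\theta. \]

For $r_{k+1} \leq r \leq r_k$, the form $\eta_a$ vanishes unless $|z|_\infty < r/2$ and $x$ lies in an interval $J_v$ of level $k$. It also vanishes near $x = 0$, $x = 1$ and $r = 1$. So it extends by zero to a flux form on $M_0$. With the appropriate orientation, its flux into $C_v$ is $\alpha(x_1) - \alpha(x_0) = a(E_v)$, so $c(\eta_a) = a$. The map $a \mapsto \eta_a$ is continuous and $\eta_{ta} = t\eta_a$.

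Choose a nondegenerate closed interval $I_k \subset (r_{k+1},r_k)$ on which $\chi_k = 1$. For $|v| = k \geq 1$, take as the gate in $Q_v$ the box $I_k \times J_v' \times [-\frac12,\frac12]^{n-2}$ in the coordinates $(r,x,\theta)$. Put $L_v = \max_j \|\vartheta'_{v,j}\|_\infty \|\zeta\|_\infty$. These data do not depend on $a$, and in the gate $\eta_a = H_k'(x)\zeta(\theta)\,dx \wedge d\theta$.

\begin{lemma}
If $a \in \cS(M_0,\mu)$, then $X(\mu,\eta_a)$ is complete.
\end{lemma}

\begin{proof}
If a node $v$ of level $k$ is not heavy, then $\alpha$ is constant on $J_v - E$, and $H_k$, $H_{k+1}$ equal this constant on $J_v$. So $\eta_a$ is supported in the heavy cells.

Along a half-orbit tending to infinity, $\eta_a \neq 0$ and $r \to 0$, while $\theta$ and $H$ are constant, say $H = c$. For every large $k$ the half-orbit therefore runs through a gate of level $k$, at a fixed $x$ with $H_k(x) = c$ and $H_k'(x) \neq 0$. Then $\vartheta'_{v,j}(x) \neq 0$ for one $j$, and $c$ lies strictly between $b_j$ and $b_{j+1}$. Writing $\{|j|,|j+1|\} = \{i,i+1\}$, we obtain
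\[ R_i < |c| < R_{i+1}, \qquad |b_{j+1} - b_j| \leq R_{i+1}. \]
The first condition determines $i$ independently of $k$. The second gives $|H_k'(x)\zeta(\theta)| \leq R_{i+1}L_v$. So Lemma \ref{l-complete} applies.
\end{proof}

Thus $s_\mu(a) = h(\mu,\eta_a)$ is a section. Since $X(\mu,\eta_{ta}) = tX(\mu,\eta_a)$, it satisfies Theorem \ref{t-flow} for $M_0$.

\subsection{The general case}
\begin{proof}[\bf Proof of Theorem \ref{t-flow}]
For $n \geq 2$, transfer the section just constructed by Theorem \ref{t-cube}. For a half-line there is no nonzero charge. For $M = \R$, put $\varphi_\mu(x) = \int_0^x d\mu$ and $s_\mu(a)(x) = \varphi_\mu^{-1}(\varphi_\mu(x) + a(\{+\infty\}))$. This is defined because $\varphi_\mu$ is onto $\R$ whenever $a \neq 0$. It is continuous because the increasing embedding $\varphi_\mu$ depends continuously on $\mu$.
\end{proof}

\section{Proof of Theorem \ref{t-hom}: existence}

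\subsection{Drawings}
A \emph{drawing} in $N$ of a graph $G$ on $E_N$ is a locally finite family of disjoint smooth lines $\gamma_e : \R \to \Int N$, properly embedded in $N$, with $\gamma_e$ running from the end $e^-$ to the end $e^+$.

\begin{lemma}\label{l-section}
Suppose $G$ has a drawing in $N$. Let $\lambda : \bigcup_{F \in \cF}\cS_F \to \R^G$ be a continuous map with $\partial\lambda = id$ which maps each $\cS_F$ linearly into $\R^{G[F]}$. Then there is a homomorphic section over $\cM(N)_\cF$ with values in $\cH_\partial(N)$.
\end{lemma}

\begin{proof}
We first choose a cell system in which $\gamma_e$ meets $C_v$ only if $E_v$ contains $e^-$ or $e^+$. Given $K_k$, take a large compact submanifold $K$ which meets each $C_v$ of level $k$ in a connected set and whose frontier is transverse to the lines. Altogether, finitely many components of the sets $\gamma_e - K$ are relatively compact. Add to $K$ thin $1$-handles around them, missing the rest of the drawing, and then add the relatively compact complementary components. Let $K_{k+1}$ be the result. For $|w| = k+1$ every component of $\gamma_e \cap C_w$ is noncompact, as required.

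Whenever $\gamma_e$ meets $\Int Q_v$, select a closed subarc of $\gamma_e$ in $\Int Q_v$. Thicken the lines to a locally finite family of disjoint proper tubes $\R \times D$. Make each tube so thin that it meets only the cells met by its core, and that the parts over the selected subarcs are gates. Put $L_v = 1$.

Let $\eta_e$ be the flux form equal to $\zeta(y)\,dy$ on the tube of $e$ and to $0$ elsewhere, where $\zeta$ is a bump function of integral $1$ in $\Int D$. Then $c(\eta_e) = \partial e$. If $e \subset Z(\mu)$, the tube lies in heavy cells and each half of it contains infinitely many gates. So $X(\mu,\eta_e)$ is complete by Lemma \ref{l-complete}. For fixed $\mu$ the fields $X(\mu,\eta_e)$ have disjoint, locally finite supports. Hence
\[ s_\mu(a) = h\Big(\mu, \sum_e \lambda_e(a)\eta_e\Big) \]
is defined for $a \in \cS_{Z(\mu)}$ and is a homomorphism in $a$. By Section 4.2 it is jointly continuous and has end charge $\partial\lambda(a) = a$.
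\end{proof}

In $M_0$, represent an edge $e$ with endpoints $p < q$ in $E$ by the parabola
\begin{equation}\label{e-parabola}
r = (x-p)(q-x), \qquad z = r\theta_e \qquad (p < x < q).
\end{equation}
For $n \geq 3$, distinct choices of $\theta_e \in (-1,1)^{n-2}$ give a drawing of any graph. For $n = 2$ we get a drawing if the intervals $[p,q]$ are distinct and any two are nested or have disjoint interiors.

\begin{lemma}\label{l-surface}
Let $M$ be a smooth surface whose boundary components are compact. Then every tree $T$ on a closed set $Z \subset E_M$ has a drawing in $M$.
\end{lemma}

\begin{proof}
We may assume $T \neq \emptyset$. Topological lines suffice, since they can be smoothed in disjoint neighborhoods. A drawing is closed and nowhere dense. It can therefore be pushed off any locally finite family of disjoint closed disks, by homeomorphisms supported in slightly larger disks. Capping the boundary circles, we reduce in this way to $\partial M = \emptyset$. By Richards' theorem \cite{Ri}, $M$ is then obtained from $S^2 - X$, where $X$ is a copy of $E_M$, by replacing a locally finite family of disjoint disks with handles or cross-caps. So we may assume $M = S^2 - X$.

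Let $Y \subset \R^3$ be the union of a copy of $Z$ in $(0,1)$ and disjoint parabolas \eqref{e-parabola} for the edges of $T$. By the definition of a tree, $Y$ is a continuum, and an interior point of an edge separates its two sides. Any two points of $Z$ lie on opposite sides of some edge, by Lemma \ref{l-coord}. Thus any two points of $Y$ are separated by a third. Such a continuum is a dendrite, and it embeds in the plane \cite[Chapter X]{Na}. Its image is nowhere dense.

Write $E_M - Z$ as a disjoint union of compact open sets $E_i$ with diameters tending to $0$. Embed the $E_i$ in disjoint closed disks missing $Y$, the $i$-th disk lying within $1/i$ of the image of a point of $Z$ nearest to $E_i$. This extends the embedding of $Z$ to $E_M$. Every homeomorphism between compact totally disconnected subsets of $S^2$ extends to $S^2$ \cite[Chapter 13]{Mo}. So we can arrange that the embedding is the given identification $E_M = X$. The open edges of $Y$ now form a drawing.
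\end{proof}

\subsection{The three cases}
\begin{proof}[\bf Proof of Theorem \ref{t-hom}\,(2)]
For $n = 1$ the spaces of charges have dimension at most $1$, and Theorem \ref{t-flow} applies. Let $n \geq 2$. We use Lemma \ref{l-section} with $N = M$ in case (ii), by Theorem \ref{t-BE}, and with $N = M_0$ in the other cases, by Theorem \ref{t-cube}.

\emph{Families with a largest member $Z$.} Take a tree $T$ on $Z$ in which all members are subtrees. It has a drawing by \eqref{e-parabola} or Lemma \ref{l-surface}. By Lemma \ref{l-coord} we may take $\lambda_e(a) = a(U_e)$.

\emph{Finite families, $n \geq 3$.} Close $\cF$ under intersections. By Lemma \ref{l-coord}, each $F \in \cF$ still carries a tree $T_F$ in which the smaller members are subtrees. Let $G_F$ consist of the edges of $T_F$ which lie in no smaller member, and let $G = \bigcup_F G_F$. Then $G[F] = \bigcup_{F' \subset F}G_{F'}$. We claim that $\partial : \R^{G[F]} \to \cS_F$ is bijective.

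Surjectivity follows by induction on $F$ from $\cS_F = \partial\R^{T_F}$. Suppose $\sum_{F' \subset F}\partial z_{F'} = 0$, with $z_{F'} \in \R^{G_{F'}}$ not all zero, and let $F'$ be maximal with $z_{F'} \neq 0$. The $T_F$-coordinates of $\partial z_{F'}$ are supported on edges which lie both in $F'$ and in some member $F'' \not\supset F'$. So $\partial z_{F'}$ is a sum of charges on members strictly smaller than $F'$. Its $T_{F'}$-coordinates therefore vanish on $G_{F'}$. This means $z_{F'} = 0$, a contradiction.

The inverses $\cS_F \to \R^{G[F]}$ are continuous by the open mapping theorem. They agree on the intersections $\cS_F \cap \cS_{F'} = \cS_{F \cap F'}$ of these finitely many closed sets, and so define $\lambda$.

\emph{Totally ordered families.} Use the intervals $J_v$ of Section 5. By compactness we can choose $p_v \in E_v$ lying in every member of $\cF$ which meets $E_v$. Do this level by level, taking $p_u = p_v$ for the child $u$ of $v$ with $p_v \in E_u$. For each other child $u$ take the edge $e_u = (p_v,p_u)$. The edges $e_u$ with $|u| \leq k$ connect the points $p_w$ of level $k$, and each later edge lies in a single $E_w$ of that level. Moreover, $e_u$ is the only edge crossing $E_u$. So these edges form a tree on $E$. A member which meets $E_u$ contains $e_u$, so all members are subtrees.

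Suppose $e_u$ and $e_w$ have no common point and $|u| \geq |w|$. The interval of the parent of $u$ contains $e_u$ and neither point of $e_w$. Hence \eqref{e-parabola} is a drawing even for $n = 2$, and we again take $\lambda_e(a) = a(U_e)$.
\end{proof}

\section{Proof of Theorem \ref{t-hom}: the obstruction}

\subsection{The transfer system of a homomorphic section}

\begin{proposition}\label{p-obstruction}
Let $P$ be a nonempty topological space, and suppose there is a homomorphic section $s$ along $\mu : P \to \cM$. If $P_F = \{p \mid Z(\mu_p) = F\}$ is dense in $P$ for every $F \in \cF$, then $\cF$ is arboreal.
\end{proposition}

\begin{proof}
Fix $Z \in \cF$. By Proposition \ref{p-tree} it suffices to construct a transfer system for $(Z,\{F \cap Z\})$. Put $d_A(p,a) = \mu_p(A \,\Delta\, s_p(a)(A))$. This is subadditive in $a$. By Lemma \ref{l-cont} it is continuous if $A$ has null frontier.

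\emph{Step 1: an invariant mean.} Let $\cS^k \subset \cS_Z$ consist of the charges vanishing on every member of $\cP_k$. These subspaces have finite codimension, $\cS^0 = \cS_Z$, and every neighborhood of $0$ contains one of them. Choose an invariant mean $\mathfrak m_k$ on the discrete abelian group $\cS^k$. Average a bounded function of $b_0 + \dots + b_k$ first over $b_k$ by $\mathfrak m_k$, then over $b_{k-1}$ by $\mathfrak m_{k-1}$, and so on. Let $\mathfrak m$ be a weak$^*$ cluster point of these means as $k \to \infty$. It is an invariant mean on $\cS_Z$ with the following property:
\begin{itemize}
\item[$(**)$] if $a \in \cS^l$, $\phi$ is bounded on each coset of $\cS^l$, and $\phi(a + \cdot) - \phi$ is bounded, then $\mathfrak m(\phi(a+\cdot) - \phi) = 0$.
\end{itemize}
Indeed, for $k \geq l$ the averages over $b_k,\dots,b_l$ already give $0$.

\emph{Step 2: a single measure.} Fix $p \in P_Z$ and write $h_b = s_p(b)$. For disjoint $A,B \in \cB_c(M)$ put $\phi_{A,B}(b) = \mu_p(h_bA \cap B) < \infty$. Since the maps $h_b$ commute and preserve $\mu_p$,
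\[ \phi_{A,B}(a+b) = \mu_p(h_bh_aA \cap B) = \mu_p(h_bA \cap h_a^{-1}B). \]
So $|\phi_{A,B}(a+b) - \phi_{A,B}(b)| \leq \min\{d_A(p,a), d_B(p,a)\}$, and we can define
\[ \kappa_{A,B}(a) = \mathfrak m\big(\phi_{A,B}(a+\cdot) - \phi_{A,B}\big). \]
It is finitely additive in $A$ and in $B$. By invariance of $\mathfrak m$ it is additive in $a$, whence
\begin{equation}\label{e-bound}
|\kappa_{A,B}(a)| \leq \tfrac1k \min\{d_A(p,ka),\, d_B(p,ka)\} \qquad (k = 1,2,\dots).
\end{equation}
Since $d_A \leq 2\mu_p(A)$, it vanishes if $A$ or $B$ has finite measure. So it depends only on $U = E_A \cap Z$ and $V = E_B \cap Z$. Put $j^p(U,V) = \kappa_{A,B} - \kappa_{B,A}$. For $B = M - A$ we have $\phi_{B,A}(b) - \phi_{A,B}(b) = b(E_A)$, by the definition of the end charge. Thus $j^p$ satisfies (J1).

\emph{Step 3: choice of measures.} For each clopen $W \subset E_M$ fix $A_W$ with null frontier and $E_{A_W} = W$. Fix also a countable dense subset $D_W$ of
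\[ \bigcup\, \{ \cS_{F \cap Z} \mid F \in \cF,\ F \cap W = \emptyset \}. \]
Consider the following countably many conditions on an open set $O \subset P$.
\begin{itemize}
\item[(a)] For a given $W$: there is a neighborhood $\mathcal V_W$ of $0$ in $\cS_Z$ such that $d_{A_W} \leq 1$ on $(O \cap P_Z) \times \mathcal V_W$.
\item[(b)] For given $W$, $a \in D_W$ and rational $\e > 0$: there is $k \geq 1$ such that $d_{A_W}(q,ka) < k\e$ for all $q \in O \cap P_Z$.
\end{itemize}
Any one of them can be achieved by shrinking a nonempty open set to another nonempty open set. For (a), use continuity at $(p,0)$ with $p \in O \cap P_Z$. For (b), take $F \in \cF$ with $a \in \cS_{F \cap Z}$ and $F \cap W = \emptyset$, and take $p \in O \cap P_F$. Then $d_{A_W}(p,ka) \leq 2\mu_p(A_W) < k\e$ for large $k$, and we use continuity at $(p,ka)$.

So there are nonempty open sets $O_1 \supset O_2 \supset \cdots$ such that each condition holds from some index on. Choose $p_i \in O_i \cap P_Z$.

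\emph{Step 4: the limit.} Let $U = W \cap Z$. By (a) and \eqref{e-bound}, $|j^{p_i}(U,V)| \leq 2$ on $\mathcal V_W$ for large $i$. Hence the pointwise limit $j(U,V)$ along a fixed free ultrafilter exists. It is additive and bounded near $0$, so it is a continuous linear functional. Property (J1) passes to the limit.

If $U \cap F = \emptyset$, choose $W$ disjoint from $F$. By (b) and \eqref{e-bound}, $j(U,V)$ vanishes on $D_W$, and hence on $\cS_{F \cap Z}$. This is (J2).

Finally, take $l$ with $\cS^l \subset \mathcal V_W$. For large $i$, subadditivity shows that $d_{A_W}(p_i,\cdot)$ is bounded on each coset of $\cS^l$. This function dominates $\phi_{A,B}$ and $\phi_{B,A}$ whenever $A \subset A_W$ and $B \subset M - A_W$. By $(**)$, every $j(U',V')$ with $U' \subset U$ and $V' \subset Z - U$ vanishes on $\cS^l$. This gives (J3).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t-hom}\,(1), (3)]
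Assertion (1) follows from Proposition \ref{p-obstruction} with $P = \cM_\cF$, together with Lemma \ref{l-type}.

For (3), let $Z$ be the largest member. By Lemma \ref{l-coord}, no tree on $Z$ has all members of $\cF$ as subtrees. The subtrees of a tree form a closed set in the Hausdorff topology. So a countable dense subfamily $\cF' \ni Z$ is not arboreal either. Choose distinct points $t_k \in [0,1]$ and sets $F_k \in \cF'$ such that $\{t_k \mid F_k = F\}$ is dense for each $F \in \cF'$. Choose $\e_m \downarrow 0$ with $2\e_m$ smaller than the distance between any two of $t_1,\dots,t_{m+1}$.

Take $\nu_{F_k} \leq \nu_Z$ from Lemma \ref{l-type}. Let $Y_m$ be the successive differences of a compact exhaustion of $M$, growing so fast that $\nu_Z(Y_m \cap A) \to \infty$ whenever $E_A \cap Z \neq \emptyset$. Define a path in $\cM$ by
\[ \mu_t = \nu_Z + \sum_{k \leq m} \max\Big\{0,\, 1 - \frac{|t-t_k|}{\e_m}\Big\}(\nu_{F_k} - \nu_Z) \quad \text{on } Y_m. \]
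Then $\mu_{t_k} = \nu_{F_k}$ outside a compact set, so $\mu_{t_k}$ has type $F_k$.

Suppose that for every large $m$ a point $t$ is within $\e_m$ of some $t_{k(m)}$ with $k(m) \leq m$. Then $k(m) = k(m+1)$ for large $m$, so $t$ is one of the $t_k$. For every other $t$, therefore, $\mu_t = \nu_Z$ on infinitely many $Y_m$. Since $\mu_t \leq \nu_Z$, such a $\mu_t$ has type $Z$. Thus the path lies in $\cM_\cF$, and by Proposition \ref{p-obstruction} there is no homomorphic section along it.
\end{proof}

\subsection{Consequences and examples}

\begin{proof}[\bf Proof of Corollary \ref{c-split}]
Apply case (iii) to a family with one member. The isomorphism is $(f,a) \mapsto f s_\omega(a)$. Its inverse is $h \mapsto (h\,s_\omega(-c^\omega_h), c^\omega_h)$, which is continuous because $c^\omega$ is.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c-two}]
With at most two ends, each $\cS(M,\mu)$ has dimension at most $1$, and Theorem \ref{t-flow} applies. Given three ends, let $\cF$ consist of the set of these ends and its three pairs. A subtree with two points is an edge, and a tree contains no triangle. So $\cF$ is not arboreal, and Theorem \ref{t-hom}\,(3) applies.
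\end{proof}

The same obstruction applies in the smooth category, since volume forms of each type are dense in the compact-open $C^\infty$ topology. So the parametrized section in \cite[Theorem 1.2]{Y2} cannot be made homomorphic when there are three or more ends.

We close with two arboreal families which admit no homomorphic section.

\begin{example}\label{x-cantor}
Suppose $E_M = C \times \{0,1\}$ with $C$ a Cantor set. The family $\cF$ of all sets $\{x,y\} \times \{0,1\}$ with $x,y \in C$, possibly equal, is arboreal. Suppose there is a homomorphic section over $\cM_\cF$. Take $A$ with null frontier and $E_A = C \times \{0\}$. By continuity there are a nonempty open set $O \subset \cM_\cF$ and a partition $\cP$ of $E_M$ such that $d_A(\mu,a) \leq 1$ whenever $\mu \in O$ and $a \in \cS(M,\mu)$ vanishes on $\cP$.

Put $a_x = \delta_{(x,1)} - \delta_{(x,0)}$, and choose $x \neq y$ so close that $a = a_x - a_y$ vanishes on $\cP$. Run the proof of Proposition \ref{p-obstruction} with $P = O$, $Z = \{x,y\} \times \{0,1\}$ and $\cP_1 = \cP|_Z$. Its last paragraph gives $j(\{(x,0)\},\{(x,1)\})(a) = 0$. But (J1) and (J2) give the value $1$.
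\end{example}

\begin{example}\label{x-square}
Let $M$ be a closed disk minus four boundary points $1,2,3,4$, in cyclic order. The family $\cF = \{E_M, \{1,3\}, \{2,4\}\}$ is arboreal. Suppose there is a homomorphic section over $\cM_\cF$, and let $a = \delta_3 - \delta_1 + \delta_4 - \delta_2$. By (J1) and (J2), $j(\{1\},\{3\})(a) = j(\{2\},\{4\})(a) = 1$. So for some $p$ of type $E_M$, the two corresponding values of $j^p$ are nonzero. Put $h = s_p(a)$.

For $A \in \cB_c(M)$, let $X_A$ be the set of points whose $h$-orbit tends to an end in $E_A$ in one direction and to an end outside $E_A$ in the other. It is invariant under every $s_p(b)$. We claim that
\begin{equation}\label{e-hopf}
\mu_p\big((A \Delta h^kA) - X_A\big) = o(k).
\end{equation}
The set $L = A \Delta hA$ has finite measure, and $A \Delta h^kA \subset \bigcup_{0 \leq i<k}h^iL$. On the conservative part of $h$ this union has measure $o(k)$, by recurrence. On the dissipative part, almost every orbit visits each compact set finitely often, and so tends to an end in each direction. Represent the orbits which meet $L$ by their last points $x$ in $L$. The number of $i$ with $h^ix \in A \Delta h^kA$ is at most $k$ times the number of visits to $L$, which is an integrable function of $x$. For each $x \notin X_A$ it is bounded in $k$. Dominated convergence proves \eqref{e-hopf}.

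If $X_A \cap X_B = \emptyset$, split $\mu_p$ into its restrictions to $X_A$ and $M - X_A$. The estimate \eqref{e-bound} holds for each of these invariant measures, so \eqref{e-hopf} gives $\kappa_{A,B}(a) = \kappa_{B,A}(a) = 0$. Consequently the flow $s_p(ta)$ has an orbit joining the ends $1$ and $3$, and another joining $2$ and $4$. Two such curves in the disk must meet, which is impossible for distinct orbits.
\end{example}

\end{document}
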